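\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sch}{\mathbb S}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{Vanishing theorems for nef Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Le Potier vanishing theorem for parabolic Higgs bundles that are nef in a numerical sense. They need not be semistable, and their Chern classes need not vanish. For nilpotent fields the range improves according to the numerical dimension of the determinant. The bounds are sharp, and numerical dimension zero is the case treated by Arapura, Hao and Li.
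\end{abstract}
\maketitle

\section*{Introduction}

Fix a smooth complex projective variety $X$ of dimension $d$ and a reduced simple normal crossing divisor $D$ on it. A Higgs field $\theta$ on a bundle $E$, with logarithmic poles along $D$, is the differential of a complex
$$\DR(E)=\Omega_X^\bullet(\log D)\otimes E .$$
Building on \cite{A2}, Arapura, Hao and Li \cite{AHL} proved vanishing theorems of Kodaira and Le Potier type for this complex, when $E$ has a parabolic structure for which it is semistable with trivial Chern classes. There are now versions for K\"ahler manifolds and partially positive line bundles by Deng and Hao \cite{DH}, a relative Kawamata--Viehweg version by Zhao \cite{Zhao}, and versions for mixed twistor $\mathcal D$-modules by Wei \cite{Wei}. In all of these the coefficients are built from harmonic bundles, and the positivity comes from a separate twisting bundle. For bundles without a Higgs field, Zhang \cite{Zhang} has recently replaced ampleness in Le Potier's theorem by numerical conditions.

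We go in a different direction. The twisting bundle stays ample, but both hypotheses on $E$ are replaced by a single inequality. The Higgs field generates vertical vector fields on $\PP(E)$. We call $E$ \emph{nef} if, after any pullback, $\OO(1)$ has nonnegative degree on each subvariety to which these fields are tangent. For $\theta=0$ this is ordinary nefness. The semistable Higgs bundles with trivial Chern classes are exactly the nef ones with $c_1=0$ (proposition \ref{flat}).

The main result is theorem \ref{main}. Let $E^*$ be a nef parabolic Higgs bundle of rank $r$, and let $\nu$ be the numerical dimension of its first parabolic Chern class. Let $M^*$ be an ample parabolic bundle of rank $m$. Assume that the weights are rational. Then
$$\HH^i\big(X,\DR((E^*\otimes M^*)^0)\big)=0\qquad\text{for } i\ge d+m+s,$$
where one can take $s=r-1$ in general, $s=\nu-1$ if $\nu\geq 1$ and $\theta$ is nilpotent, and $s=0$ if $\nu=0$. The last case is the theorem of \cite{AHL} (see corollary \ref{real} and remark \ref{printed}). In all three cases $M^*$ may itself be a system of Hodge bundles, and it then needs to be ample only as a Higgs bundle. None of the bounds can be lowered. I have not been able to remove nilpotence from the second case.

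Here is an outline of the proof. An induction on the rank, using the zeros of the eigenvalues of $\theta$, reduces the first bound to fields that are nilpotent, either everywhere or along a divisor. As in \cite{A2}, we then reduce modulo $p$ and replace $E$ by its inverse Cartier transform $V$. In \cite{A2} the hypotheses keep $V$ in a bounded family, which is no longer so here. The substitute is a criterion of Nakai--Moishezon type (theorem \ref{NM}): $E$ is nef if and only if the vector bundle $V$ is nef up to a twist of size $o(p)$. The cohomology of $V$ is then bounded in terms of $r$ by modular representation theory, and in terms of $\nu$ by a Morse inequality followed by Bernstein's inequality.

\section{Nef Higgs bundles}

A \emph{pair} $(X,D)$ is a smooth complex projective variety with a reduced simple normal crossing divisor. A morphism $f:(Y,B)\to(X,D)$ is required to satisfy $f^{-1}(D)\subseteq B$. The letter $H$ denotes a very ample divisor, and $\F(j)=\F\otimes\OO(jH)$.

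Let $(E,\theta)$ be a Higgs bundle on $(X,D)$. Write $\pi:\PP(E)\to X$ for the bundle of rank one quotients and $\xi$ for $\OO(1)$. A local section $v$ of $T_X(-\log D)$ gives an endomorphism $\theta_v$ of $E$, hence a vertical vector field on $\PP(E)$. A closed subscheme is \emph{invariant} if all these fields preserve its ideal. The irreducible components of an invariant subscheme are invariant, since in characteristic zero a derivation preserves minimal primes.

\begin{df}
Let $\Delta$ be a $\Q$-divisor on $X$. The formal twist $E\langle\Delta\rangle$ is \emph{nef} if
$$(\xi+f^*\Delta)^{\dim W}\cdot W\ge0$$
for every $f:(Y,B)\to(X,D)$ and every invariant subvariety $W\subseteq\PP(f^*E)$. It is \emph{ample} if $E\langle\Delta-A\rangle$ is nef for some ample $\Q$-divisor $A$.
\end{df}

When $\theta=0$ these are the usual notions, by Kleiman's theorem.

\begin{lemma}\label{basic}
\begin{enumerate}
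\item Pullbacks and locally free Higgs quotients of a nef Higgs bundle are nef, and so is its determinant.
\item If $E$ is nef, then $\xi^aA^b\cdot W\ge0$ for $W$ as above and $A$ nef on $Y$. In particular, twisting by a nef $\Q$-divisor preserves nefness.
\item Let $g:(X',D')\to(X,D)$ be surjective with $D'=g^{-1}(D)$. If $g^*E$ is nef, so is $E$.
\end{enumerate}
The same holds for formal twists.
\end{lemma}

\begin{proof}
The first two assertions of (1) are clear. For the third, take $W$ to be the preimage of a curve. For (2) we may assume that $A$ is very ample, and we cut $W$ by general members of $|A|$; the result is still invariant. For (3), given $f$ and $W$, choose an alteration $(Y',B')\to(Y,B)$ whose composite with $f$ factors through $g$. The scheme $W\times_YY'$ is invariant. After it is cut by general hyperplane sections of $Y'$, one of its components maps generically finitely onto $W$.
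\end{proof}

For parabolic bundles $E^*$ we follow the conventions of \cite[\S\S1--2]{AHL}, and we put $E^{>0}=E^\epsilon$ for $0<\epsilon\ll1$. Weights are rational unless stated otherwise. On a suitable Kawamata cover $\kappa:(X',D')\to(X,D)$ with group $\Gamma$, Biswas' correspondence \cite{Bi} attaches to a parabolic Higgs bundle $E^*$ an equivariant Higgs bundle $\E$. It respects tensor products, Chern classes and semistability. Moreover
\begin{equation}\label{cover}
\kappa_*\big(\DR(\E)(-D')\big)^\Gamma=\DR(E^{>0}).
\end{equation}
Indeed, the terms on both sides are reflexive, so this can be checked in codimension one. Along $D$ it holds because logarithmic forms pull back isomorphically. Elsewhere it holds because $\E$ is a pullback and invariant forms descend.

We call $E^*$ nef or ample if $\E$ is. By lemma \ref{basic} this does not depend on $\kappa$. For nef $E^*$, we write $\nu(E^*)$ for the numerical dimension of $\det\E$. A Higgs bundle is \emph{graded} (a system of Hodge bundles) if it has a grading that its field lowers by one. This includes every bundle with the zero field.

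\section{Review of the inverse Cartier transform}

Choose a nonprincipal ultrafilter on the set of primes. The words ``almost all $p$'' and the symbols $\lim$, $O$, $o$ refer to it. Identify $\C$ with the ultraproduct of the fields $\Fp$. A finite diagram of complex projective varieties and coherent sheaves then has a reduction over $\Fp$ for almost all $p$. Smoothness, ampleness, semistability, intersection numbers and dimensions of cohomology groups are preserved. Conversely, a sequence of subschemes or sheaves that stays in a bounded family is the reduction of a complex one. We call such objects \emph{fixed}, and we drop $p$ from the notation.

Since $\C$ is formally smooth over $\Q$, our identification lifts to a map from $\C$ to the ultraproduct of the rings $W_2(\Fp)$. We choose one, and obtain compatible liftings modulo $p^2$ of all fixed objects. Note also that a statement proved for every sequence of integers $j=j_p$ in given ranges holds uniformly in those ranges.

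Let $G$ be a fixed coherent Higgs sheaf on $(X,D)$ with nilpotent field. Its inverse Cartier transform $C^{-1}G$ \cite{OV,Sch} is described as follows \cite{LSZ}. Let $F$ be the Frobenius map. On a chart with a logarithmic lifting $F_\alpha$ of $F$, it is $F^*G$ with the integrable connection
$$\nabla=\nabla^{\rm can}+(dF_\alpha/p)(F^*\theta).$$
The charts are glued by $\exp\big((F^*\theta)(h_{\alpha\beta})\big)$, where $h_{\alpha\beta}=(F_\alpha-F_\beta)/p$. The functor $C^{-1}$ is exact. It commutes with tensor products, with fixed symmetric powers, and with pullback by fixed morphisms of pairs \cite[appendix]{L3}. By \cite[corollary 2.27]{OV} and \cite[corollary 5.7]{Sch},
\begin{equation}\label{OV}
\DR(G)\simeq F_*\DR(C^{-1}G,\nabla)
\end{equation}
in the derived category. The comparison is given by functorial maps of complexes, so the coherent case follows from the locally free one by taking a finite resolution.

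Let $S$ be either $X$ or a component of $D$. By a \emph{Higgs sheaf on $S$} we mean a Higgs sheaf on $(X,D)$ that is an $\OO_S$-module. If $G$ is such a sheaf and is nilpotent, put $\tilde G=(C^{-1}G)|_S$. Locally this is $F_S^*G$. So it is exact in $G$, and $T_X(-\log D)$ acts on it through $\nabla$.

\begin{lemma}\label{twist}
Let $E$ be a fixed nilpotent Higgs sheaf on $S$.
\begin{enumerate}
\item $\tilde E$ has regularity $O(p)$, and $\ch_k(\tilde E)=p^k\ch_k(E)$.
\item If $E$ is torsion free, then every saturated $\nabla$-stable subsheaf of $\tilde E$ is $\tilde G$ for a saturated Higgs subsheaf $G$ of the reduction of $E$.
\item If $E$ is locally free on $S$, then an invariant subscheme $W\subseteq\PP(E)$ determines a subscheme $\tilde W\subseteq\PP(\tilde E)$, locally equal to $W\times_{S,F}S$. If $W$ is a variety, then
$$\xi^a(pH)^b\cdot\tilde W=p^{\dim S}\,\xi^aH^b\cdot W .$$
If $W$ also dominates $S$, then $\tilde W$ is integral.
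\end{enumerate}
\end{lemma}

\begin{proof}
(1) By nilpotence, $\tilde E$ is a successive extension of Frobenius pullbacks of fixed sheaves. Resolve these by sums of line bundles $\OO(-a)$.

(2) Work at the generic point of $S$, with coordinates $x_i$ and the lifting $x_i\mapsto x_i^p$. If $S=\{x_1=0\}$, then $\nabla_{x_1\partial_1}=F^*\theta_{x_1\partial_1}$. For the coordinates along $S$, Jacobson's formula gives $\nabla_{\partial_i}^p=-F^*\theta_{\partial_i}$. So the subsheaf is stable under $F^*\theta$, hence under $\nabla^{\rm can}$, and Cartier descent applies.

(3) The ideal of $W$ is generated by a Higgs subsheaf of a fixed symmetric power of $E$, so the gluing maps preserve its pullback. Replacing $h_{\alpha\beta}$ by $th_{\alpha\beta}$ gives a flat family joining $\tilde W$ to $W\times_{S,F}S$. The latter is finite and flat of degree $p^{\dim S}$ over $W$, which proves the formula. Being flat over $W$ and homeomorphic to it, it is irreducible without embedded points. If $W$ dominates $S$, it is generically reduced because $W\to S$ is generically smooth.
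\end{proof}

\section{A Nakai--Moishezon criterion}

A sequence $U=(U_p)$ of vector bundles of constant rank on a fixed projective variety is \emph{almost nef} if, for each $\epsilon>0$, the twist $U\langle\epsilon pH\rangle$ is nef for almost all $p$.

We need two lemmas. The first is the standard argument for global generation by the Frobenius trace, due to Keeler and Schwede. The second uses the argument of Hochster and Huneke for symbolic powers.

\begin{lemma}\label{trace}
Let $W$ be a projective variety of dimension $w$ over $\Fp$, with $A$ very ample and $L$ big. Then $H^0(W,\omega_W\otimes L\otimes A^{w+1})\neq0$.
\end{lemma}

\begin{proof}
Choose an inclusion $A\subseteq L^k$, and write $p^e=ak+b$ with $0\le b<k$. The trace gives a generically surjective map from $\F=F^e_*(\omega_W\otimes A^a\otimes L^b)$ to $\omega_W\otimes L$. For $e\gg0$, Serre vanishing shows that $\F\otimes A^{w+1}$ is $0$-regular, hence globally generated.
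\end{proof}

\begin{lemma}\label{mult}
Let $\Sigma_p$ be effective divisors of degree $O(p)$ on a fixed smooth projective variety $Z$, and let $\epsilon>0$. The points where $\Sigma_p$ has multiplicity at least $\epsilon p$ lie in a fixed proper closed subset.
\end{lemma}

\begin{proof}
Pushing forward by a finite map $Z\to\PP^z$ and discarding the branch locus, we may assume $Z=\PP^z$. Let $g$ be an affine equation of $\Sigma_p$, and fix an integer $k\ge z/\epsilon$. Write $g^k=\sum g_\alpha^px^\alpha$ with $0\le\alpha_i<p$. At a point $y$ of multiplicity at least $\epsilon p$, we have $g^k\in\mathfrak m_y^{zp}\subseteq\mathfrak m_y^{[p]}$. The $x^\alpha$ form a basis modulo $\mathfrak m_y^{[p]}$, so every $g_\alpha$ vanishes at $y$. These polynomials have bounded degree and are not all zero.
\end{proof}

\begin{thm}\label{NM}
Let $E$ be a Higgs bundle on $(X,D)$, and let $S$ be $X$ or a component of $D$. Suppose that $E|_S$ is nilpotent, and put $V=\widetilde{E|_S}$. If $E$ is nef, then $V$ is almost nef. The converse holds when $S=X$.
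\end{thm}

\begin{proof}
The converse follows from lemma \ref{twist}(3), applied to each $f^*E$. For the direct statement we control base loci by differentiating sections, an idea taken from \cite{EKL}.

We show by induction on $z$ that $V$ is almost nef on each fixed subvariety $Z_0\subseteq S$ of dimension $z$. Assume $z>0$. Choose a subvariety of $X\times\PP^1$ of dimension $z+1$ that contains $Z_0\times\{0\}$ and is not contained in $D\times\PP^1$. Resolving it gives a morphism $f:(Y,B)\to(X,D)$ and a component $Z$ of $B$ that maps generically finitely onto $Z_0$.

By induction, $f^*V$ is almost nef on every fixed proper closed subset of $Z$. It suffices to prove that it is almost nef on $Z$. Indeed $f^*H|_Z$ is big, so a multiple of it dominates a given ample class on all curves outside a fixed divisor, and the induction applies to the image of that divisor. From now on $E$ and $V$ denote the pullbacks to $Z$, the divisor $H$ is very ample on $Z$, and $h=pH$.

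Let $W\subseteq\PP(E)$ be an invariant subvariety of dimension $w$ dominating $Z$. Let $t_p$ be the least number such that $\xi+t_ph$ is nef on $\tilde W$. These numbers are bounded above by lemma \ref{twist}(1). We prove by a second induction, on $w$, that $t=\lim t_p\le0$. The case $W=\PP(E)$ is what we want. Suppose that $t>0$.

\emph{Step 1: a section of bounded degree along the fibres.} By lemma \ref{basic}(2),
$$(\xi+tH)^w\cdot W\ge t^z\,\xi^{w-z}H^z\cdot W>0 .$$
Choose rational numbers $0<t_1<t_2<t_3<t<t'$, with $t_1$ and $t'$ very close to $t$. The class $\xi+t_1h$ is the difference of the nef classes $\xi+t'h$ and $(t'-t_1)h$ on $\tilde W$. By lemma \ref{twist}(3) and Siu's inequality \cite[2.2.15]{Laz}, it is big.

By lemma \ref{twist}(1) there are integers $k$ and $C$, independent of $p$, such that $A=\xi+Ch$ is very ample on $P=\PP(V)$, and such that $I_{\tilde W}\otimes A^k$ and $\omega_P^{-1}\otimes A^k$ are globally generated. Thus $\tilde W$ is a generically reduced component of a complete intersection of members of $|A^k|$. By adjunction, $\omega_{\tilde W}$ embeds in a bounded power of $A$. Lemma \ref{trace} now gives an integer $e$, independent of $p$, such that $L\otimes A^e$ has a nonzero section on $\tilde W$ for every big $L$.

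Take $L=(n-e)\xi+nt_1h$, with $n$ fixed, large and divisible. Put $R=\pi_*\OO_W(n)$. This is a torsion free nilpotent Higgs sheaf on $Z$, and $\tilde R=\pi_*\OO_{\tilde W}(n)$ by flat base change. We obtain
$$0\ne s\in H^0(Z,\tilde R(nt_2p)).$$

\emph{Step 2: the subsheaf generated by its derivatives.} Fix a nonzero section $x$ of $\OO_Z(1)$ and generators $v_i$ of $T_Y(-\log B)|_Z(a)$, for a suitable $a\geq 0$. The derivatives of a section $u$ of $\tilde R(j)$ are the sections $x^{j+a+1}\nabla_{v_i/x^a}(u/x^j)$ of $\tilde R(j+a+1)$.

The saturation of the subsheaf spanned by $s$ and its iterated derivatives is $\nabla$-stable. By lemma \ref{twist}(2) it equals $\tilde G$ for some nonzero saturated $G\subseteq R$. Derivatives $s_1,\dots,s_g$ of order less than $\rank R$ already give a basis at the generic point. So $\sigma=s_1\wedge\dots\wedge s_g$ is a nonzero section of $(\det G)^p(j)$ for some $j=O(p)$. Hence $\deg G$ is bounded below. By Grothendieck's lemma \cite[2.5]{Gro}, $G$ is fixed. It follows that the divisor of $\sigma$ has degree $O(p)$.

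\emph{Step 3: the base locus.} Let $0<\epsilon<1$. By lemma \ref{mult} there is a fixed proper closed subset $Z'\subset Z$ outside which $\sigma$ has multiplicity less than $\epsilon p$. Enlarge $Z'$ so that, outside it, $x\neq0$, the sheaf $G$ is locally free, and the $v_i$ span $T_Z$.

At a point outside $Z'$, some derivative of $\sigma$ of order less than $\epsilon p$ is nonzero, because the multiplicity is less than $p$. By the Leibniz rule, the derivatives of the $s_i$ of order less than $\epsilon p$ generate $\tilde G$ there. So for small $\epsilon$, the sheaf $\tilde G(nt_3p)$ is generated by global sections outside $Z'$.

Let $W'\subsetneq W$ be the invariant subscheme on which $\pi^*G\to\OO_W(n)$ vanishes. The base locus of $n(\xi+t_3h)$ on $\tilde W$ lies in $\tilde W'\cup\pi^{-1}(Z')$. The class $\xi+t_3h$ is nef on this set: use the second induction for the components of $W'$ that dominate $Z$, and the first for the rest. So it is nef on $\tilde W$, which contradicts $t_3<t$.
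\end{proof}

\begin{cor}\label{positive}
Let $E$ be a nilpotent Higgs bundle on $(X,D)$.
\begin{enumerate}
\item If $E\langle\Delta\rangle$ is nef, then $\tilde E(\lfloor p\Delta\rfloor)$ is almost nef.
\item If $E$ is nef, then every Schur polynomial in its Chern classes is nonnegative on every subvariety.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), pass to a finite cover on which $\Delta$ is $\Q$-linearly equivalent to an integral divisor. For (2), apply \cite{FL} to the ample bundles $\tilde E(\lceil\epsilon p\rceil)$, use lemma \ref{twist}(1), and let $\epsilon\to0$.
\end{proof}

\section{Semistability}

We use two theorems of Langer \cite[theorems 1.9 and 2.2]{L3}, which apply over $\C$ by reduction modulo $p$. Let $E$ be a torsion free slope semistable Higgs sheaf on $(X,D)$ with $c_1(E)=0$. Then $c_2(E)H^{d-2}\ge0$. All Chern classes of $E$ vanish if and only if $E$ is locally free and $c_2(E)H^{d-2}=0$.

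\begin{prop}\label{flat}
A Higgs bundle $E$ is nef with $c_1(E)=0$ if and only if it is slope semistable with vanishing Chern classes. In that case it has a filtration by subbundles with $\theta(\Fil^k)\subseteq\Omega^1_X(\log D)\otimes\Fil^{k-1}$, such that the graded Higgs bundle $\Gr E$ is nef.
\end{prop}

\begin{proof}
Let $E$ be nef with $c_1=0$. Its Higgs quotients on a general complete intersection curve have nonnegative degree, so it is semistable. Also $-c_2H^{d-2}=\xi^{\rank E+1}H^{d-2}\ge0$. By Langer's theorems, all Chern classes vanish.

Conversely, let $E$ be semistable with vanishing Chern classes. By \cite[theorem 5.5]{L2} there is a filtration of the stated kind, a priori by subsheaves, with $E_0=\Gr E$ semistable. The Chern classes of $E_0$ vanish, so it is locally free.

The connection $\tilde E_0$ is semistable \cite[theorem 1.5]{L3}. Hence consecutive Harder--Narasimhan slopes of the underlying bundle differ by at most a constant depending on $(X,D,H)$. As its Chern classes vanish, $\tilde E_0$ stays in a bounded family when $p$ varies \cite[theorem 4.4]{L1}. So it is almost nef, and $E_0$ is nef by theorem \ref{NM}.

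The Rees construction degenerates $(E,t\theta)$ to $E_0$ as $t\to0$. An invariant subvariety of $\PP(f^*E)$ is invariant for every $t\theta$, so its flat limit in $\PP(f^*E_0)$ is invariant. The limit has the same degree, so $E$ is nef.
\end{proof}

\begin{rmk}
Bruzzo and Gra\~na Otero \cite{BG} introduced a notion of nefness for Higgs bundles that can be tested on curves. Ours is strictly stronger. This follows from the proposition and Huang's example \cite{Hu} of a Higgs bundle that is semistable on all curves but has nonzero discriminant.
\end{rmk}

\section{Amplitude}

Let $U$ be a sequence of vector bundles on a fixed smooth projective variety $S$. We write $\phi(U)\le k$ if, for every $\delta>0$ and almost all $p$,
$$H^q(S,U(j))=0\qquad\text{for } q>k,\ j\ge\delta p .$$
Resolving a fixed coherent sheaf $\F$ by sums of line bundles $\OO(-a)$, we get the same vanishing for $U\otimes\F(j)$. Resolving the diagonal of $S\times S$ in the same way and using the K\"unneth formula, we get
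\begin{equation}\label{subadd}
\phi(U\otimes U')\le\phi(U)+\phi(U').
\end{equation}

This notion is modelled on Arapura's $F$-amplitude \cite{A1}. For a single prime $p$, a bundle $U$ has $F$-amplitude at most $k$ if $H^q(F^{e*}U\otimes\F)=0$ for every $\F$, all $q>k$ and $e\gg0$. It is \emph{$F$-ample} if this holds with $k=0$. Twisting by an ample line bundle does not raise the $F$-amplitude. Since $S$ lifts modulo $p^2$ and $p>\dim S$, the main theorem of \cite{A1} says that
\begin{equation}\label{DI}
H^q(S,\omega_S\otimes U)=0\quad\text{if $q$ exceeds the $F$-amplitude of $U$.}
\end{equation}
In particular, almost nef line bundles have $\phi=0$.

For a dominant weight $\lambda$ of $GL_r$, let $\Sch^\lambda$ be the induced module of highest weight $\lambda$. The associated bundle $\Sch^\lambda U$ is the direct image of a line bundle on the flag bundle of $U$.

\begin{lemma}\label{steinberg}
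There is an integer $c>0$, depending only on $r$ and $\dim S$, with the following property. If $p$ is large in terms of $r$ and $\dim S$, and $U$ is ample of rank $r$, then $\Sch^\lambda U\otimes(\det U)^c$ is $F$-ample for every partition $\lambda$.
\end{lemma}

\begin{proof}
Put $q=p^e$, $\rho=(r-1,\dots,1,0)$ and $St=\Sch^{(q-1)\rho}$. We use the identity of Andersen and Haboush \cite[II.3.19]{J},
$$St\otimes F^{e*}\Sch^\mu=\Sch^{(q-1)\rho+q\mu}.$$
The module $St$ is simple, and so is $\Sch^{k\rho}$ when $p\geq(k+1)r$ \cite[II.3.18, II.5.6]{J}. Hence $P_k=St\otimes F^{e*}\Sch^{k\rho}$ has dual $P_k\otimes\det^{-(kq+q-1)(r-1)}$.

We construct a left resolution $R_\bullet$ of the trivial module $Q_0$. Suppose that all weights of $Q_l$ have entries of absolute value at most $b_lq$, where $b_0=0$. Put $k=2b_l$ and
$$R_l=Q_l\otimes P_k\otimes P_k^\vee\otimes St\otimes St^\vee .$$
Let $Q_{l+1}$ be the kernel of the surjection $R_l\to Q_l$ given by the two traces. We can take $b_{l+1}=b_l+(k+2)(r-1)$, which depends on neither $p$ nor $e$. Let $c=1+b_{\dim S}$.

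By the tensor identity and Kempf vanishing, $Q_l\otimes P_k$ is filtered by the modules $\Sch^{(q-1)\rho+kq\rho+\mu}$, where $\mu$ runs over the weights of $Q_l$. Here $kq\rho+\mu$ is dominant. So for $l<\dim S$, the module $F^{e*}(\Sch^\lambda\otimes\det^c)\otimes R_l$ is filtered by modules
$${\det}^{q-1}\otimes\bigotimes_{i=1}^4\Sch^{(q-1)\rho+\mu_i},\qquad\mu_i\text{ partitions.}$$

The bundle associated with such a module is the derived direct image of a line bundle on the fourfold fibre product of the flag bundle of $U$. That line bundle is the product of a nef line bundle and the $(q-1)$st power of an ample one independent of $e$. By Fujita's vanishing theorem, its tensor product with a given $\F$ has no higher cohomology for $e\gg0$. The lemma follows by chasing through the resolution.
\end{proof}

\begin{prop}\label{rank}
Let $U$ be almost nef of rank $r$.
\begin{enumerate}
\item $\phi(\Sch^\lambda U\otimes(\det U)^c)=0$ for each fixed partition $\lambda$.
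\item If $CpH-\det U$ is nef for some constant $C$, then $\phi(U)\le r-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $U$ by $U(\lceil\epsilon p\rceil)$, with $\epsilon$ arbitrarily small, we may assume that it is ample. Then (1) follows from lemma \ref{steinberg} and \eqref{DI}. For (2) we use, as in \cite{A1}, the exact sequence of Carter and Lusztig
$$0\to F^*U\to\Sch^{(p)}U\to\Sch^{(p-1,1)}U\to\dots\to\Sch^{(p-r+1,1^{r-1})}U\to0 .$$
By the lemma, $F^*U\otimes(\det U)^c$ has $F$-amplitude less than $r$. So the same is true of $F^*(U(j))$, and hence of $U(j)$, whenever $j>cC$. Now apply \eqref{DI}.
\end{proof}

The second bound on the amplitude uses the connection.

\begin{prop}\label{nu}
Let $E$ be a nilpotent nef Higgs bundle on $(X,D)$, and let $\nu\geq\max(\nu(E),1)$ be an integer. Then $V=\tilde E$ satisfies $\phi(V)\le\nu-1$.
\end{prop}

\begin{proof}
Put $r=\rank E$ and $N=\det E$, so that $\det V=N^p$. Choose $H$ so that its sum with any nef divisor on $X$ is very ample.

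\emph{Step 1: three estimates.} Consider line bundles $L=aH+bN$ with $\delta p\le a=O(p)$ and $0\le b=O(p)$, and put $\Lambda=\lim L/p$. For a fixed subvariety $Y$ of dimension $y$, let
$$h^q_Y(L)=\lim p^{-y}\dim H^q(Y,V\otimes L),$$
and define $\chi_Y(L)$ in the same way. We claim that
\begin{enumerate}
\item[(i)] $h^q_Y(L)=0$ if $q>0$ and $b\ge cp$;
\item[(ii)] $h^0_Y(L)\le r(\Lambda+(c+1)N)^y\cdot Y$, and this also holds for $L=0$;
\item[(iii)] $h^0_Y(L)-\chi_Y(L)\le c'e_Y$ if $y\geq 1$, where $e_Y=\sum_{k\ge2}N^k\Lambda^{y-k}\cdot Y$ and $c'$ depends only on $r$ and $d$.
\end{enumerate}

By theorem \ref{NM}, $V$ is almost nef. So proposition \ref{rank}(1) and \eqref{subadd} give (i). Applied to $\wedge^{r-1}V=V^\vee\otimes N^p$, the same proposition shows that $V^\vee\otimes N^{(c+1)p}(\lceil\epsilon p\rceil)$ is $0$-regular, hence globally generated. Thus $V|_Y$ embeds in a sum of $r$ copies of $N^{(c+1)p}(\lceil\epsilon p\rceil)$. Riemann--Roch for line bundles now gives (ii).

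For (iii), put $\ell_Y=(r\Lambda^y+yN\Lambda^{y-1})\cdot Y/y!$. We have $\chi_Y(L)=\ch(E)e^\Lambda\cdot Y$. The class $N^k$ is a positive combination of all the Schur classes of degree $k$. By corollary \ref{positive}(2), a multiple of it therefore bounds $\pm\ch_k(E)$ on effective cycles. So $\chi_Y(L)=\ell_Y+O(e_Y)$.

We prove $h^0_Y(L)\le\ell_Y+O(e_Y)$ by induction on $y$. For $y=1$ it holds because $h^1_Y(L)=0$, by almost nefness and duality on the normalization. Let $y\ge2$. By monotonicity and continuity we may assume $L=sA$, with $A$ a fixed very ample combination of $H$ and $N$. For a general member of $|A|$,
$$\dim H^0(Y,V\otimes A^s)\le\dim H^0(Y,V)+\sum_{i=1}^s\dim H^0(Y\cap A,V\otimes A^i).$$
After division by $p^y$, the first term is $O(e_Y)$ by (ii). By induction the sum is bounded by a Riemann sum whose limit is $\ell_Y+O(e_Y)$.

\emph{Step 2: a Morse inequality.} Let $Z$ be a fixed subvariety of dimension $z$. We show that
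\begin{equation}\label{small}
\dim H^q(Z,V(j))=o(p^z)\qquad\text{for } q\ge\nu,\ \delta p\le j=O(p).
\end{equation}
We may assume $q\leq z$. Let $H_n=nN+H$, and let $Y_k$ be the intersection of $Z$ with $k$ general members of $|H_n|$. In this step the implied constants are independent of $n$. Twisting $\lceil cp/n\rceil$ times by $H_n$ and using (i), we get for $q>0$
\begin{equation}\label{morse}
h^q_{Y_k}(L)\le\frac cn\,\sup_{0\le i\le\lceil cp/n\rceil}h^{q-1}_{Y_{k+1}}(L+iH_n).
\end{equation}
The classes $\Lambda$ that occur when this is iterated stay in a bounded set independent of $n$.

Products containing more than $\nu$ factors $N$ vanish, so $N^l\cdot Y_k$ has degree $O(n^{\nu-l})$. Hence (ii) and \eqref{morse} give $h^q_{Y_k}=O(n^{\nu-q})$ for all $k$ and $q$. Taking $k=0$ and $n\to\infty$ proves \eqref{small} for $q>\nu$. For $Y=Y_{\nu-1}$ we also have, by (iii),
$$h^1_Y\le h^0_Y-\chi_Y+\sum_{q\ge2}h^q_Y=O(n^{\nu-2}).$$
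Applying \eqref{morse} $\nu-1$ times gives $h^\nu_Z=O(1/n)$, which settles the case $q=\nu$.

\emph{Step 3: from small to zero.} We adapt Joseph's proof of Bernstein's inequality. We show by induction on the dimension $z$ of the support of a fixed sheaf $\F$ that $H^q(V\otimes\F(j))=0$ for $q\ge\nu$, $j\ge\delta p$ and every $\delta>0$. This is clear for $z=0$. By d\'evissage we may take $\F=\OO_Z$ with $Z$ integral, and by lemma \ref{twist}(1) we may assume $j=O(p)$.

Choose local equations $y_i$, at the generic point of $Z$, for the components of $D$ that contain $Z$. The logarithmic vector fields tangent to $Z$ that kill the $y_i$ define, through $\nabla$, an integrable rational connection on $V|_Z$. Choose $x_0,\dots,x_z\in H^0(\OO_Z(1))$ defining a finite map to $\PP^z$. Then the Weyl algebra generated by the $x_i$ and $\partial/\partial x_i$ acts on the rational sections of $\bigoplus_jV(j)|_Z$.

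The vector fields involved are fixed, so their poles are bounded by a fixed divisor $\Sigma\in|\OO_Z(e)|$. Hence each generator maps $V(j)(a\Sigma)$ to $V(j\pm1)((a+2)\Sigma)$, for all integers $j$ and $a$. Put $\mathcal H_{j,a}=H^q(Z,V(j)(a\Sigma))$ and $k=\lfloor\epsilon p\rfloor$, where $\epsilon<1$ is small compared with $\delta/e$. An element $P$ of degree at most $k$ in the generators induces a map
$$\bigoplus_{|i-j|\le k}\mathcal H_{i,-4k}\longrightarrow\bigoplus_{|i-j|\le2k}\mathcal H_{i,-2k}.$$
Both sides have dimension $o(p^{z+1})$ by \eqref{small}. The elements $P$ form a space of dimension $\binom{k+2z+2}{2z+2}$, which is of order $p^{2z+2}$. So some $P\ne0$ induces zero.

By induction on $l$, every $l$-fold commutator of $P$ with generators induces the zero map
$$\bigoplus_{|i-j|\le k-l}\mathcal H_{i,-4k-2l}\longrightarrow\bigoplus_i\mathcal H_{i,-2k+2l}.$$
As $k<p$, one of these commutators, with $l\le k$, is a nonzero constant. So the natural map $\mathcal H_{j,-6k}\to\mathcal H_{j,0}$ is zero, and $\mathcal H_{j,0}$ injects into $H^q(6k\Sigma,V(j))$. The sheaf $V(j)|_{6k\Sigma}$ is filtered by the sheaves $V(j-ie)|_\Sigma$ with $0\le i<6k$. Since $j-ie\ge\delta p/2$, their $H^q$ vanishes by induction.
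\end{proof}

\section{Vanishing theorem: nilpotent case}

For a Higgs sheaf $G$ on a pair $(X,D)$, put $K(G)=\DR(G)(-D)$.

\begin{thm}\label{nil}
Let $E$ be a nef Higgs bundle of rank $r$ on $(X,D)$, and let $M$ be a nilpotent Higgs bundle of rank $m$. Suppose that $M\langle-\Delta\rangle$ is ample, where $\Delta$ is supported on $D$ and has coefficients in $[0,1)$.
\begin{enumerate}
\item If $E$ is nilpotent, then $\HH^i(K(E\otimes M))=0$ for $i\ge d+m+s$, where $s=\min\{r,\max(\nu(E),1)\}-1$.
\item Let $Z$ be an effective divisor supported on $D$, such that $E|_Z$ is nilpotent and $\OO(-Z)|_{Z_{\rm red}}$ is globally generated. Then $\HH^i(K(E|_Z\otimes M))=0$ for $i\ge d+m+r-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be $E$ in case (1) and $E|_Z$ in case (2). It suffices to prove the vanishing for almost all $p$. Put $D'=D+\lfloor p\Delta\rfloor$, so that $D\le D'\le pD$. By \eqref{OV} we have
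$$K(G\otimes M)\simeq F_*\DR\big(C^{-1}G\otimes\tilde M(-pD)\big)\longrightarrow F_*\DR\big(C^{-1}G\otimes\tilde M(-D')\big).$$
The arrow is a quasi-isomorphism. To see this, filter $G\otimes M$ so that the field is zero on each quotient $Q$. For $Q$, the arrow is the tensor product of $Q$ with
$$F_*\Omega^\bullet_X(\log D)(-pD)\to F_*\Omega^\bullet_X(\log D)(-D'),$$
and this is a quasi-isomorphism of complexes of vector bundles by \cite[lemma 3.3]{Ha}.

By corollary \ref{positive}(1), $\tilde M(-D')=U(\lceil\delta p\rceil)$ for some $\delta>0$ and some almost nef $U$. Proposition \ref{rank}(2) gives $\phi(U)\le m-1$, both on $X$ and on the components of $D$.

In case (1), $\phi(\tilde E)\le s$ by theorem \ref{NM} and propositions \ref{rank} and \ref{nu}. By \eqref{subadd}, the terms of the last de Rham complex have no cohomology in degrees $\ge m+s$. Since the complex lies in degrees $0,\dots,d$, this proves (1).

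In case (2), $C^{-1}G$ is a vector bundle on $pZ$. It is filtered by sheaves $\widetilde{E|_S}(-kZ-Z')$, where $S$ is a component of $Z$, $0\le k<p$ and $0\le Z'\le Z$. These are almost nef by theorem \ref{NM}, so they have $\phi\le r-1$. We conclude as before.
\end{proof}

\section{Vanishing theorem: general case}

We begin with two known facts. For holomorphic forms, the second is in Simpson \cite{Si}.

\begin{lemma}\label{modify}
Let $g:(Y',B')\to(Y,B)$ be a morphism and $G$ a Higgs bundle on $(Y,B)$.
\begin{enumerate}
\item Suppose that $g$ blows up a smooth subvariety $Z$, possibly a divisor, having normal crossings with $B$, and that $B'=g^{-1}(B\cup Z)$. Then there is a distinguished triangle $Rg_*K(g^*G)\to K(G)\to K_Z$. Here $K_Z=0$ if $Z\subseteq B$. Otherwise $K_Z$ is the complex $K$ of the pullback of $G$ to $(Z,B\cap Z)$.
\item Suppose that $B'=g^{-1}(B)$, that a finite group $\Gamma$ acts on $Y'$ over $Y$, and that $g$ is an \'etale $\Gamma$-cover over $Y-B$. Then $K(G)\simeq(Rg_*K(g^*G))^\Gamma$.
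\end{enumerate}
\end{lemma}

\begin{proof}
The maps come from pullback and restriction of forms, so they commute with $\theta$. By the projection formula it is enough to treat the sheaves $\Omega^a_Y(\log B)(-B)$. These are the graded pieces of the Du Bois complex of $(Y,B)$. The assertions are then its excision property and its compatibility with finite quotients \cite{DB,St}.
\end{proof}

\begin{lemma}\label{alb}
A form $\omega\in H^0(\Omega^1_Y(\log B))$ can be written as $b^*\eta$, where $b$ maps $Y-B$ to a semiabelian variety $A$, and $\eta$ is an invariant form that is nonzero on every subgroup of positive dimension. If such a map $b$ extends to a morphism from $Y$ to a compactification of $A$, then it sends the zeros of the logarithmic form $\omega$ to a finite subset of $A$.
\end{lemma}

\begin{proof}
For the first statement, divide the quasi-Albanese variety by the largest connected subgroup on which the form vanishes. For the second, let $y$ be a zero of $\omega$. The order of $b$ along a component of $B$ through $y$ is a cocharacter of $A$. Its pairing with $\eta$ is the residue of $\omega$, which is zero. So the cocharacter is trivial, and $b$ maps a neighbourhood of $y$ into $A$. If $T$ is a component of the zero set, then $\eta$ vanishes on the subgroup generated by $b(T)-b(T)$. Hence $b(T)$ is a point.
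\end{proof}

The induction requires a relative statement.

\begin{prop}\label{relative}
Let $M$ be an ample nilpotent Higgs bundle of rank $m$ on $(X,D)$. Let $f:(Y,B)\to(X,D)$ be quasi-finite on $Y-B$, let $G$ be a nef Higgs bundle of rank $r$ on $(Y,B)$, and let $a:Y\to P$ be a morphism to a projective variety. Then
$$R^ia_*K(G\otimes f^*M)=0\qquad\text{for } i\ge\dim Y+m+r-1 .$$
\end{prop}

\begin{proof}
We use induction on $\dim Y$, the case of a point being clear, and then on $r$. By lemma \ref{modify} and the first induction, we may at any time replace $(Y,B)$ by a blowup or a cover as in that lemma. In particular we may enlarge $B$.

Work in the classical topology. For a closed subset $T\subseteq Y$, let $\HH^i(T,G)$ be the hypercohomology of the sheaf-theoretic restriction of $K(G\otimes f^*M)$ to $T$. By proper base change, we must show that $\HH^i(T,G)=0$ for each fibre $T=a^{-1}(x)$.

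After such replacements, the eigenvalues $\omega_1,\dots,\omega_n$ of the Higgs field of $G$ are single valued. They are logarithmic forms, since their values on logarithmic vector fields are integral over $\OO_Y$. Let $G_j\subseteq G$ be the saturated subsheaf that is generically the generalized eigenspace of $\omega_j$. Blowing up further, we may assume that each $G/G_j$ is locally free, hence nef, and that the maps $b_j$ of lemma \ref{alb} are morphisms. Let $\Sigma_j$ be the finite image under $b_j$ of the zeros of $\omega_j$.

The complex $K(G_j\otimes f^*M)$ is exact wherever $\omega_j\ne0$. Indeed, if $\omega_j(v)\ne0$, then contraction with $v$ is a null homotopy of the invertible operator $\theta_v$. So this complex has the same hypercohomology on $T$ as on $T'=T\cap b_j^{-1}(\Sigma_j)$. This gives an exact sequence
$$\HH^{i-1}(T',G/G_j)\to\HH^i(T,G)\to\HH^i(T',G)\oplus\HH^i(T,G/G_j).$$
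The set $T'$ is a finite union of fibres of $(a,b_j)$, and $G/G_j$ has rank at most $r-1$. Hence both groups involving $G/G_j$ vanish by the second induction.

We may therefore replace $a$ by $(a,b_j)$, and $x$ by a point of $\{x\}\times\Sigma_j$. After doing this for every $j$, each $\omega_j$ is, near $T$, the pullback of a holomorphic form defined near $x$.

If $a$ is not constant, blow up so that $\mathfrak m_x\OO_Y=\OO(-Z)$ with $Z$ supported on $B$. Since $f^*H$ is big, we can also arrange that $f^*H-\Delta_0$ is ample for an effective $\Q$-divisor $\Delta_0$ supported on $B$. Then $f^*M\langle-\epsilon\Delta_0\rangle$ is ample for small $\epsilon>0$.

If $a$ is constant, then all $\omega_j$ are zero, and theorem \ref{nil}(1) applies. Otherwise, the differential of a local section of $\OO(-Z)$ lies in $\Omega^1_Y(\log B)(-Z)$. So every $\omega_j$ vanishes along $Z$, and $G|_{kZ}$ is nilpotent for each $k$. Moreover $\mathfrak m_x/\mathfrak m_x^2$ generates $\OO(-Z)|_Z$. Theorem \ref{nil}(2) applies to every $kZ$, and the theorem on formal functions finishes the proof.
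\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $(E^*,\theta)$ be a nef parabolic Higgs bundle of rank $r$ on $(X,D)$, and put $\nu=\nu(E^*)$. Let $M^*$ be an ample graded parabolic Higgs bundle of rank $m$, for example an ample parabolic bundle with the zero field. Put $T^*=E^*\otimes M^*$. Then
$$\HH^i(X,\DR(T^0))=\HH^i(X,\DR(T^{>0}))=0\qquad\text{for } i\ge d+m+s$$
in each of the following cases:
\begin{enumerate}
\item[(a)] $s=r-1$;
\item[(b)] $s=\nu-1$, if $\nu\ge1$ and $\theta$ is nilpotent;
\item[(c)] $s=0$, if $\nu=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\epsilon>0$ be small and rational. Shifting the filtration of $M^*$ by $\epsilon$ twists it by $\epsilon D$, so it stays ample, and the new $T^{>0}$ is the old $T^0$. It is therefore enough to treat $T^{>0}$. By \eqref{cover} we may assume that the parabolic structures are trivial, so that the complex is $K(E\otimes M)$.

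Case (a) is proposition \ref{relative} with $f$ the identity and $P$ a point. Case (b) is theorem \ref{nil}(1). In case (c), the filtration of proposition \ref{flat} and the grading of $M$ give a filtration of $K(E\otimes M)$ with associated graded complex $K(\Gr E\otimes M)$. Theorem \ref{nil}(1) applies to the latter.
\end{proof}

\begin{cor}
If $E$ is a nef Higgs bundle of rank $r$ on $(X,D)$ and $L$ is an ample line bundle, then $\HH^i(X,\DR(E)\otimes L)=0$ for $i\ge d+r$.
\end{cor}

Here is the statement for the twisting bundles considered in \cite{AHL}.

\begin{cor}\label{real}
Let $E^*$ and $s$ be as in theorem \ref{main}. Let $M$ be a nef vector bundle such that $M\langle-\Delta\rangle$ is ample for an effective $\Q$-divisor $\Delta$ supported on $D$. Then
$$\HH^i(X,\DR(E^{>0})\otimes M)=0\qquad\text{for } i\ge d+\rank M+s .$$
If $M$ is ample, the same holds for $E^0$. Both statements hold with $s=0$ when $E^*$ has real weights and is slope semistable with vanishing parabolic Chern classes.
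\end{cor}

\begin{proof}
There are $\Q$-divisors $\Delta'$ with support $D$ and arbitrarily small positive coefficients such that $M^*=M\langle-\Delta'\rangle$ is ample. Regard $M^*$ as a parabolic bundle. Then $T^0=E^{>0}\otimes M$. For ample $M$, take $M^*=M$.

Now let $E^*$ be as in the last sentence. Let $w$ be the vector of its weights along the components of $D$, and let $A$ be the smallest rational affine space containing $w$. Any rational affine function that vanishes at $w$ vanishes on $A$. So moving $w$ slightly within $A$ changes neither $E^0$ nor $E^{>0}$, and keeps the first parabolic Chern class zero. It also preserves semistability. Indeed, only finitely many numerical types of subsheaves can destabilize, and each imposes a rational affine inequality.

The parabolic number $c_2H^{d-2}$ is a rational polynomial of degree at most two on $A$. It is zero at $w$, and nonnegative nearby by Langer's inequality at the rational points. So its differential vanishes at $w$, and hence on all of $A$. By Langer's second theorem and proposition \ref{flat}, rational points of $A$ near $w$ give nef parabolic Higgs bundles with $\nu=0$.
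\end{proof}

\begin{rmk}\label{printed}
The main theorem of \cite{AHL} is printed with $E^0(-D)$ in place of $E^{>0}$. The two agree when the parabolic structure is trivial, but in general the change is necessary. Let $D$ be a smooth conic in $\PP^2$, let $E^0=\OO(-1)$ have weight $1/2$ and zero field, and let $M=\OO(1)$. Then $\HH^4(\DR(E^0)\otimes M(-D))=H^2(\omega_{\PP^2})\neq0$. Their corollary for $\DR(E^0)\otimes L$ is not affected.
\end{rmk}

\section{Examples}

\begin{ex}
Consider a polarized complex variation of Hodge structure on $X-D$ with unipotent local monodromy, and let $\Fil^\bullet$ be the Hodge filtration of its canonical extension. The associated Higgs bundle is semistable with trivial Chern classes, and $E=\bigoplus_{j\ge k}\Gr^j$ is a Higgs quotient of it. So $E$ is nef and nilpotent. For $L$ ample, we get
$$\HH^i(X,\DR(E)\otimes L)=0\quad\text{for } i>d \text{ with } i\ge d+\min\{\rank\Fil^k,\ \nu(\det\Fil^k)\}.$$

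Such quotients usually satisfy neither the hypotheses of \cite{AHL} nor those of Le Potier. For instance, let $U=\omega^{1/2}\oplus\omega^{-1/2}$ be the uniformizing Higgs bundle of a curve of genus at least two. The quotient of $U\boxtimes U$ by its lowest piece is a nef Higgs bundle of rank three. Its discriminant is positive, and its underlying bundle is not nef.
\end{ex}

\begin{ex}
The bounds of theorem \ref{main} are sharp for all $r$, $m$ and $\nu$. Suppose $\nu\ge1$, and put $k=\min(r,\nu)$. Let $A$ be an abelian variety of dimension $\nu-k$ with an ample line bundle $L$. On $X=\PP^k\times\PP^m\times A$ take $D=0$, zero Higgs fields, and
$$E=\big(T_{\PP^k}(-1)\oplus\OO^{r-k}\big)\boxtimes\OO\boxtimes L,\qquad M=\OO(1)\boxtimes T_{\PP^m}\boxtimes L .$$
Then $E$ is nef with $\nu(E)=\nu$, and $M$ is ample. Since $\omega\otimes T=\Omega^{n-1}$ on $\PP^n$, the K\"unneth formula gives $H^{k+m-2}(\omega_X\otimes E\otimes M)\ne0$. So $\HH^{d+m+k-2}(\DR(E\otimes M))\ne0$. For $\nu=0$, take $X=\PP^m$, $E$ trivial and $M=T_{\PP^m}$.
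\end{ex}

The best possible statement would therefore be case (b) for an arbitrary Higgs field. What remains open is the range $1\le\nu<r$ with $\theta$ not nilpotent. The proof of proposition \ref{relative} does not reach it, because passing to the quotients $G/G_j$ can raise $\nu$.

\end{document}
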